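# A short proof of Sanders' equivalences for measure and category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders proved that, in higher-order reverse mathematics, the Baire category theorem and the pigeonhole principle for measure are each equivalent to a list of classical theorems of analysis. We give a short, self-contained proof. A formula for the oscillation of a semicontinuous function merges two cases that were previously treated separately. A diagonal argument removes an induction axiom from the base theory of the equivalences for measure.

## 1. The theorem

We work in Kohlenbach's system $\mathsf{ACA}_0^\omega=\mathsf{RCA}_0^\omega+(\exists^2)$ [K]. Functions are third-order maps from $I=[0,1]$ to $\mathbb R$. Sets are characteristic functions, and **open and closed sets carry no codes**. A set is *null* if it can be covered by sequences of open intervals of arbitrarily small total length. Outside such covers, an *interval* $J$ means a nonempty relatively open subinterval of $I$ with rational endpoints.

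The two principles are:

- **BCT.** $I$ is not the union of an increasing sequence of closed nowhere dense sets.
- **PHP.** The union of an increasing sequence of closed null subsets of $I$ is null.

A function $f$ is

- *usco* if every set $\{f<a\}$ is open;
- *cliquish* if, for each $\varepsilon>0$, every interval contains an interval $J$ with $\operatorname{diam}f(J)\le\varepsilon$;
- *fragmented* if, for each $\varepsilon>0$, every nonempty closed set has a nonempty relatively open subset $O$ with $\operatorname{diam}f(O)\le\varepsilon$;
- *Baire $1^*$* if $I$ is covered by a sequence of closed sets, the restriction of $f$ to each being continuous. As in BCT, we take this sequence to be increasing. Section 6 treats arbitrary sequences.

The oscillation of $f$ at $x$ is $\omega_f(x)=\inf_{J\ni x}\operatorname{diam}f(J)$. This expression quantifies over reals, so it need not define a function in our system. If it does define a function $I\to\mathbb R$, we say that $f$ *has an oscillation function*.

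Two further axioms occur. The axiom $\mathsf{QF\text{-}AC}^{0,1}$ is countable choice of reals for quantifier-free formulas. The induction axiom $\mathsf{IND}_{\mathbb R}$ says that $\{n\le k:\exists x\in\mathbb R\ G(x,n)=0\}$ exists for all $G$ and $k$.

**Theorem A** ($\mathsf{ACA}_0^\omega$). *Let $\mathcal K$ be either the usco functions or the cliquish functions with an oscillation function. Each of the following is equivalent to BCT.*

- **(A1)** Every $f\in\mathcal K$ has a continuity point.
- **(A2)** Every usco function is bounded below on some interval.
- **(A3)** Every positive usco function has positive infimum on some interval.
- **(A4)** (Volterra) For $f_1,f_2\in\mathcal K$, there is a point where both are continuous or both are discontinuous.
- **(A5)** (Volterra) No $f\in\mathcal K$ is continuous exactly at the rationals.
- **(A6)** (Blumberg) Every $f\in\mathcal K$ has a continuous restriction to some dense set.
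- **(A7)** Every Baire $1^*$ function has a continuity point.
- **(A8)** Every fragmented function with an oscillation function has a continuity point. As in [S], the implication from this item to BCT assumes $\mathsf{IND}_{\mathbb R}$.

*In (A1), one may ask only for a point of quasi-continuity, a point of lower quasi-continuity, or a Darboux point. One may also restrict (A1) to functions that have an oscillation function, equal their oscillation function, or are countably continuous. One may restrict (A7) to $[0,1]$-valued functions with an oscillation function.*

**Theorem B** ($\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{0,1}$). *Let $\mathcal K$ be either class above, or the class of all functions with an oscillation function. Each of the following is equivalent to PHP.*

- **(B1)** (Vitali–Lebesgue) Every Riemann integrable $f\in\mathcal K$ is continuous almost everywhere.
- **(B2)** For Riemann integrable $f\in\mathcal K$ and $F(x)=\int_0^x f$, the set $\{x:F'(x)=f(x)\}$ exists and has null complement.
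- **(B3)** Every Riemann integrable $f\in\mathcal K$ with values in $[0,1]$ and integral $0$ vanishes almost everywhere.
- **(B4)** If $f$ has an oscillation function and is not continuous almost everywhere, then for some $n$ we have $\omega_f\ge2^{-n}$ on a non-null set.

## 2. Previous proofs and what is new

These equivalences are the main result of Sanders [S]. They are items (i)–(xii) of his introduction, with the oscillation hypotheses of his formal statements, together with the remaining items of his Theorems 2.3 and 3.8. He proves Theorem B with $\mathsf{IND}_{\mathbb R}$ added to the base theory. The results are surveyed in [NS2] and extended in [S2]. I know of no later simplification of the proof as a whole.

The present proof differs in three ways.

1. **Semicontinuous functions need no separate argument.** Lemma 2 shows that a bounded usco function is cliquish and *has* an oscillation function, given by a formula. This removes the boundary-set argument of [S, Theorem 2.3] and its variants in Theorems 2.4, 2.25, 3.3 and 3.8. It also reduces the four-case computation of [S, Theorem 1.16] to one sentence.

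2. **The measure theorem needs no extra induction.** To obtain two Riemann sums that are far apart, the proof of [S, Theorem 3.3] invokes $\mathsf{IND}_{\mathbb R}$. His Corollary 3.4 and Theorem 3.8 refer back to that step. Sanders and Taranovsky [ST] use induction for $\Sigma$-formulas to nearly maximise the difference of the sums. Lemma 4 instead uses a short diagonal argument and the choice axiom that is already present.

3. **One function gives the reversals for (A4), (A5) and (A7).** It also supplies two steps missing from the arXiv text of [S]. The Volterra reversal there starts from closed sets with union $I\setminus\mathbb Q$, whereas a failure of BCT gives union $I$. The Baire $1^*$ reversal asserts that the function $h$ below is continuous on each $X_n$, which fails if $X_1\setminus X_0$ accumulates at a point of $X_0$. We also avoid the decomposition theorem for Baire $1^*$ functions that [S] imports.

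I retain from [S] the classical sets $\{\omega_f\ge2^{-n}\}$, the function $h$ (credited there to Myerson), and the idea of testing a semicontinuous function on the rationals. The series in Section 4 adapts Stäckel's interpolation device [St]. The compactness step in Lemma 5 is known [NS1], and the boundedness argument in Lemma 4 is credited to Uftring in [ST]. All of these steps are proved below.

## 3. Three lemmas

Call a formula *arithmetical* if its quantifiers range over $\mathbb N$ or $\mathbb Q$; parameters of any type are allowed. The functional $\exists^2$ decides such formulas. They therefore define sets, admit induction and least-witness search, and may be used in $\mathsf{QF\text{-}AC}^{0,1}$. Suprema and infima of bounded sequences, and limits of Cauchy sequences, exist uniformly in parameters.

**Lemma 1.** *Suppose $f$ has an oscillation function. The sets $D_n(f)=\{\omega_f\ge2^{-n}\}$ are closed and increasing, and their union is the set of discontinuities of $f$. If $f$ is cliquish, they are nowhere dense.*

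*Proof.* Continuity at $x$ means $\omega_f(x)=0$. An interval $J$ with $\operatorname{diam}f(J)<2^{-n}$ misses $D_n(f)$. Every point outside $D_n(f)$ lies in such an interval. If $f$ is cliquish, every interval contains one. ∎

**Lemma 2.** *A bounded usco function $f$ is cliquish and has the oscillation function*
$$\omega_f(x)=f(x)-\sup_{J\ni x}\ \inf_{q\in J\cap\mathbb Q}f(q).\tag{1}$$

*Proof.* Put $m(J)=\inf f(J\cap\mathbb Q)$. The open set $J\cap\{f<m(J)\}$ contains no rational, so it is empty. Thus $m(J)=\inf f(J)$. On the nonempty open set $J\cap\{f<m(J)+\varepsilon\}$, the function varies by at most $\varepsilon$. Hence $f$ is cliquish.

For every $J\ni x$ we have $\operatorname{diam}f(J)\ge f(x)-m(J)$. For all sufficiently small $J\ni x$, upper semicontinuity gives $\operatorname{diam}f(J)\le f(x)+\varepsilon-m(J)$. Since $m(J)$ increases as $J$ shrinks, (1) follows. Its right side uses only countable suprema and infima, so it defines a function. ∎

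**Lemma 3.** *Let $(X_n)$ be an increasing sequence of closed nowhere dense sets. Let $w_0\ge w_1\ge\cdots$ be continuous functions with $0\le w_n\le2^{-n}$. Put $u(x)=w_n(x)$ for the least $n$ with $x\in X_n$, and $u(x)=0$ if there is none. Then $u$ is usco and cliquish, and $\omega_u=u$. In particular, $u$ is continuous exactly at its zeros.*

*Proof.* Put $X_{-1}=\emptyset$. We have $u\le w_n$ outside $X_{n-1}$. For $a>0$ it follows that
$$\{u<a\}=\bigcup_n\big(\{w_n<a\}\setminus X_{n-1}\big),$$
so $u$ is usco. No $X_n$ contains an interval, so $u$ has infimum $0$ on every interval. Now apply Lemma 2. ∎

Thus $u$ belongs to every class $\mathcal K$ in Theorems A and B. For the constant weights $w_n=2^{-n}$ we write $h$ for $u$. Then $\{h\ge2^{-n}\}=X_n$.

## 4. Proof of Theorem A

Enumerate $\mathbb Q\cap I$ without repetition as $r_0,r_1,\dots$.

### BCT implies every item

Let $f_1,f_2$ be cliquish with oscillation functions. By Lemma 1, the sets
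$$D_n(f_1)\cup D_n(f_2)\cup\{r_0,\dots,r_n\}$$
are increasing, closed and nowhere dense. BCT transfers to every nondegenerate closed subinterval by an affine change of variable. Therefore:

> Every interval contains an irrational point at which both $f_1$ and $f_2$ are continuous.

The same holds for usco functions, by Lemma 2 applied to $f/(1+|f|)$. This function is bounded and usco, and has the same continuity points as $f$.

Items (A1)–(A5) follow at once. For (A6), restrict to the set of continuity points, which exists as the zero set of an oscillation function. Item (A8) follows because a fragmented function is cliquish: apply the definition to closed subintervals.

For (A7), BCT says that some member of the closed cover contains an interval. The function is continuous on that interval.

### If BCT fails, every item fails

Let $I=\bigcup_nX_n$, where the $X_n$ are increasing, closed and nowhere dense.

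**Items (A1)–(A3).** The function $h$ is now everywhere positive, so it is nowhere continuous by Lemma 3. Its infimum on every interval is $0$. Hence the usco function $\log_2h$ is unbounded below on every interval. Moreover, $h=\omega_h$, and $h$ is countably continuous because it is constant on each $X_n\setminus X_{n-1}$.

**Item (A6) and the weak forms of (A1).** Fix $x$, with $h(x)=2^{-n}$. Then $h\le h(x)/2$ on the dense open set $I\setminus X_n$. Any dense set $D$ meets this open set arbitrarily near $x$. So if $x\in D$, then $h|_D$ is discontinuous at $x$.

For the same reason, there is no interval on which $h>h(x)/2$. Quasi-continuity or lower quasi-continuity at $x$ would provide one.

Finally, search for rationals $q_k\notin X_k$ tending to $x$ from one side. Then $h(q_k)\to0$. If $x$ were a Darboux point, $h$ would take every value strictly between $0$ and $h(x)$. But it omits $\frac34h(x)$.

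**Item (A8).** Let $C$ be nonempty and closed, and let $\varepsilon>0$. By $\mathsf{IND}_{\mathbb R}$ there is a least $k$ such that $C\cap\{h<k\varepsilon\}$ is nonempty. This set is relatively open in $C$, and $h$ maps it into $[(k-1)\varepsilon,k\varepsilon)$. So $h$ is fragmented.

**Items (A4), (A5) and (A7).** Put
$$w_n(x)=2^{-n}\prod_{i<n}|x-r_i|,\qquad \varphi=\sum_n c_nw_n,$$
with rationals $c_n\in(0,\frac12)$ to be chosen. The series converges uniformly to a continuous map $I\to I$, and
$$\varphi(r_n)=\sum_{j<n}c_jw_j(r_n)+c_nw_n(r_n),\qquad w_n(r_n)>0.\tag{2}$$
Since $X_n$ is closed and nowhere dense, some choice of $c_n$ puts this value outside $X_n$. Recursively take the first such rational.

The closed sets $Z_n=\varphi^{-1}(X_n)$ increase and cover $I$. By construction, $Z_n\cap\mathbb Q\subseteq\{r_i:i<n\}$, so $Z_n$ is nowhere dense. Let $g$ be the function of Lemma 3 for $(Z_n)$ and $(w_n)$. Each $w_n$ vanishes at the rationals in $Z_n$ and is positive at every irrational. Hence **$g$ vanishes, and is continuous, exactly at the rationals.** This refutes (A5).

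Lemma 3, applied to the sets $\{r_0,\dots,r_n\}$ with weights $2^{-n}$, gives a member of $\mathcal K$ that is continuous exactly at the irrationals. Together with $g$, it refutes (A4).

Finally, the sets $\{g\ge2^{-n}\}\cup\{r_0,\dots,r_n\}$ increase and cover $I$. Each consists of two disjoint closed pieces, on each of which Dirichlet's function $1_{\mathbb Q}$ is constant. So $1_{\mathbb Q}$ is Baire $1^*$. Its oscillation is identically $1$, which refutes (A7). ∎

## 5. Proof of Theorem B

In this section we assume $\mathsf{QF\text{-}AC}^{0,1}$.

**Lemma 4.** *A Riemann integrable function $f$ is bounded. If it has an oscillation function, then every $D_n(f)$ is null.*

*Proof.* Fix $n$ and $\varepsilon>0$, and put $\delta=2^{-n-1}$. Divide $I$ into $M$ equal closed cells, with $M$ so large that any two Riemann sums on this partition differ by less than $\varepsilon\delta$. Changing a single tag shows that, on each cell, $f$ stays within $M\varepsilon\delta$ of its value at the left endpoint. So $f$ is bounded.

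Call a set $B$ of cells *small* if $|B|<\varepsilon M$. We claim that some small set contains every cell on which $f$ varies by more than $\delta$.

Suppose not. Sets of cells are coded by numbers. So we can choose, for each small $B$, a cell $K_B\notin B$ and points $s_B,t_B\in K_B$ with $f(s_B)-f(t_B)>\delta$. The set
$$B^*=\{K_B:B\text{ is small}\}$$
is arithmetical in these choices, so it exists. Form two Riemann sums as follows. On each cell of $B^*$, use the tags $s_B$ and $t_B$ respectively, for the first $B$ that selected this cell. On all other cells, use the left endpoint in both sums. The sums differ by at least $\delta|B^*|/M$, so $B^*$ is small. But then $K_{B^*}$ lies both inside and outside $B^*$. This proves the claim.

Thus $D_n(f)$ is covered by cells of total length less than $\varepsilon$, together with the $M+1$ division points. Since $\varepsilon$ was arbitrary, it is null. ∎

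**Lemma 5.** *Let $(X_n)$ be an increasing sequence of closed null sets. Then $h=\sup_n2^{-n}1_{X_n}$ is Riemann integrable with integral $0$. It belongs to $\mathcal K$ and satisfies $\omega_h=h$.*

*Proof.* Fix $n$, and cover $X_n$ by open intervals $U_i$ of total length less than $2^{-n}$. For some $k$, the first $k$ of them suffice. Otherwise choose $x_k\in X_n\setminus\bigcup_{i<k}U_i$ for every $k$. The cluster point $\limsup_kx_k$ then lies in $X_n$ but in no $U_i$, a contradiction.

In a partition of mesh at most $\delta$, the cells meeting $U_i$ have total length at most $|U_i|+2\delta$. We have $0\le h\le1$ everywhere and $h<2^{-n}$ outside $X_n$. So every Riemann sum on this partition lies between $0$ and $2\cdot2^{-n}+2k\delta$. Taking $n$ large and then $\delta$ small shows that $h$ is integrable with integral $0$.

Consequently no $X_n$ contains an interval, and Lemma 3 applies. ∎

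We now prove the equivalences.

**PHP ⇒ (B1).** By Lemmas 4 and 2, every Riemann integrable $f\in\mathcal K$ has an oscillation function. Apply PHP to the closed null sets $D_n(f)$.

**(B1) ⇒ (B2).** The function $f$ satisfies the Cauchy criterion on each closed subinterval: extend two tagged partitions of it by the same cells and tags outside. Hence
$$F(x)=\lim_{M\to\infty}\frac xM\sum_{i<M}f(ix/M)$$
exists as a function. Concatenating partitions shows that if $|f-a|\le\eta$ between $x$ and $y$, then
$$|F(y)-F(x)-a(y-x)|\le\eta|y-x|.$$
Taking $a=0$ shows that $F$ is continuous. Taking $a=f(x)$ shows that $F'(x)=f(x)$ at every continuity point of $f$.

Since $F$ is continuous, the condition $F'(x)=f(x)$ can be tested using difference quotients at rational $y$ alone. It is therefore arithmetical and defines a set. By (B1), the complement of this set is null.

**(B2) ⇒ (B3).** Here $0\le F\le F(1)=0$, so $F'=0$ everywhere.

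**(B3) ⇒ PHP.** Apply (B3) to the function of Lemma 5, for which $\{h\ne0\}=\bigcup_nX_n$.

**PHP ⇔ (B4).** Item (B4) is the contrapositive of PHP for sequences of the form $(D_n(f))$. By Lemma 5, every increasing sequence of closed null sets has this form, since $X_n=D_n(h)$. ∎

## 6. Closed covers that are not increasing

Sanders uses monotone sequences in BCT to avoid an appeal to induction, but does not impose monotonicity in his definition of Baire $1^*$. Write BCT′ and (A7′) for the two statements with arbitrary sequences of closed sets. Our proof also gives **BCT′ ⇔ (A7′) over $\mathsf{ACA}_0^\omega$**.

The forward implication is unchanged. For the converse, let closed nowhere dense sets $X_n$ cover $I$. Arithmetical induction on $n$ shows that every interval contains a rational outside $X_0\cup\dots\cup X_n$. All coefficients in (2) are rational, so we can choose $c_n$ to put $\varphi(r_n)$ outside this union. The closed sets
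$$\varphi^{-1}(X_n)\cap\{w_n\ge2^{-k}\}\qquad(n,k\in\mathbb N)$$
then have union exactly $I\setminus\mathbb Q$. Together with the singletons $\{r_i\}$, they show that $1_{\mathbb Q}$ refutes (A7′).

The mixed implication BCT ⇒ (A7′) is therefore the same assertion as BCT ⇒ BCT′. This distinction is not addressed in [S, Theorem 2.12], and I do not claim the mixed implication over $\mathsf{ACA}_0^\omega$ alone. It holds as soon as finite unions of closed sets are closed. That follows from $\mathsf{QF\text{-}AC}^{0,1}$: a point adherent to a finite union is the limit of a sequence in the union, and infinitely many terms lie in one of the sets.
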